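\documentclass[10pt]{amsproc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\Fil}{{\rm Fil}}
\newcommand{\Frob}{{\rm Frob}}
\newcommand{\dR}{{\rm dR}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{step1}{Step 1}
\newtheorem*{step2}{Step 2}
\newtheorem*{step3}{Step 3}
\newtheorem*{question}{Question}

\begin{document}

\title{Finiteness theorems for modular Calabi-Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
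We show that in any algebraic family of Calabi-Yau threefolds, with any number of
parameters, a given newform of weight 4 is realized by only finitely many members over
number fields of bounded degree. The modular members are $p$-adically isolated, which
proves a form of a conjecture of Cynk and Meyer. We also show that large primes exactly
dividing the level are congruence primes, and deduce under GRH a finiteness theorem in
which the level varies.
\end{abstract}
\maketitle

\section{Introduction}

Every rigid Calabi-Yau threefold over $\QQ$ is attached to a newform of weight 4
\cite{GY}. A non-rigid one is occasionally attached to such a form as well, because its
third cohomology contains a two-dimensional Galois representation of Hodge type
$(3,0)+(0,3)$. Lee \cite{Lee} found an example of level 55 in the four-dimensional
family of Horrocks-Mumford quintics. In general, let $f$ be a newform of weight $n+1$ with
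integer coefficients, and let $V_{f,l}$ be its $l$-adic representation, normalized to have
Hodge type $(n,0)+(0,n)$. We say that an $n$-fold $X$ over a number field
{\em realizes} $f$ if $V_{f,l}$ is a Galois subrepresentation of
$H^n(X_{\overline{\QQ}},\QQ_l)$ for every $l$. We then call $X$ {\em modular}.

The known modular threefolds are isolated in their families, and Lee records a conjecture
of Cynk and Meyer that this always happens. The same points are sought in string theory
as rank two attractors \cite{COES}. For one-parameter families, their finiteness in bounded
degree can be deduced from the open image theorem of Cadoret and Tamagawa \cite{CT}.
That theorem rests on Faltings' theorems about points on curves, and its analogue for bases of
higher dimension is open. Fu \cite{Fu} has recently related a splitting at a good ordinary
prime, in certain one-parameter families, to canonical liftings.

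In this paper we treat arbitrary families of Calabi-Yau $n$-folds, $n\geq 2$. We consider
members over number fields of bounded degree and count them up to isomorphism over
$\overline{\QQ}$. The main result, Theorem \ref{thm:main}, says that {\em only finitely many
members realize a newform of a given level}, and that {\em for each prime $p$ only finitely
many realize a newform which is ordinary at $p$}. Nothing is assumed about the reduction
of the members, their Hodge structures, or algebraic cycles on them. It follows that every
modular member is $p$-adically isolated for infinitely many $p$. As in the work of
Lawrence and Venkatesh \cite{LV}, we use a $p$-adic period map. Since our points are not
integral, we must follow it to the boundary of the parameter space.

For threefolds over $\QQ$ we then study the level $N$. Theorem \ref{thm:level} says that,
outside a finite set depending only on the family, a prime exactly dividing $N$ is a
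congruence prime between $f$ and the rest of $H^3$. Under the generalized Riemann
hypothesis (GRH), it follows that only finitely many modular members have a squarefree
level divisible by all their primes of bad reduction. We do not prove that the set of all
modular members is finite.

\section{Families of Calabi-Yau varieties}

\subsection{Parameter spaces and models}

Fix $n\geq 2$. By a {\em Calabi-Yau $n$-fold} we mean a smooth projective geometrically
connected $n$-fold $X$ in characteristic 0 such that $h^{n,0}=1$,
$H^1(\OO_X)=H^0(T_X)=0$, and contraction with a nonzero $n$-form gives an injection
\begin{equation}\label{eq:torelli}
H^1(T_X)\longrightarrow H^1(\Omega^{n-1}_X).
\end{equation}
These conditions hold if $K_X$ is trivial and $H^1(\OO_X)=0$. They also hold for the blowup
of such a threefold with nodes at its nodes, as in \cite{Lee}. There
$T_X\cong\Omega^2_X(-E)$ for the exceptional divisor $E$, and
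$H^0(\Omega^2_X)=H^0(\Omega^2_X|_E)=0$.

A {\em family} is a smooth projective morphism $\XX\to S$ with Calabi-Yau fibres, where $S$
is of finite type over a field. Its {\em members} over an extension field $K$ are the fibres
$X_t$, $t\in S(K)$. By the theorem of Koll\'ar and Matsusaka, one family over $\QQ$ contains
all Calabi-Yau $n$-folds with trivial canonical bundle and an ample line bundle of given
degree. We call a family {\em effective} if its Kodaira-Spencer map is injective at every
point.

Modularity is often stated for the semisimplification of $H^n$. This makes no difference
when the irreducible constituents are distinct and are self-dual with respect to
$\QQ_l(-n)$, as they are in \cite{Lee}. Indeed, an irreducible subrepresentation isotropic
for the cup product would occur twice. So each one splits off, and $H^n$ is semisimple.

\begin{lem}\label{lem:effective}
For each family over $\QQ$ there is an effective family over $\QQ$ such that every member
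of the first becomes isomorphic to a member of the second over a field extension of bounded
degree.
\end{lem}

\begin{proof}
Polarized smooth varieties with $H^1(\OO_X)=H^0(T_X)=0$ form a Deligne-Mumford stack,
locally of finite type over $\QQ$, whose tangent spaces are subspaces of $H^1(T_X)$. The
base $S$ maps to a quasi-compact open substack. Choose an \'etale surjection onto this
substack from a scheme of finite type. Its fibres have bounded degree. The preimage of the
image of $S$ is constructible, and we take the disjoint union of its strata as the new base.
\end{proof}

\begin{lem}\label{lem:model}
Let $R$ be $\QQ$ or the ring of integers of a finite extension of $\QQ_p$. Let $\XX\to S$ be a
family over its fraction field, with $S$ integral. Then there exist
\begin{enumerate}
\item a regular projective flat $R$-scheme $\cS$, a strict normal crossing divisor
$\partial\subset\cS$, and a dominant generically finite morphism
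$S^\circ=\cS-\partial\to S$;
\item a projective, log smooth, vertical and saturated morphism of fs log schemes
$\YY\to(\cS,\partial)$, of relative dimension $n$;
\item a surjective $S^\circ$-morphism $\YY|_{S^\circ}\to\XX\times_S S^\circ$.
\end{enumerate}
\end{lem}

\begin{proof}
Shrink $S$ and extend $\XX\to S$ to a morphism of integral projective $R$-schemes. By Gabber's
theorem \cite[Theorem 3.5]{IT}, alterations of the source and target make this morphism log
smooth, for a strict normal crossing divisor in the target and its preimage in the source.
Locally on the target it becomes saturated after a log blowup and a Kummer cover
\cite[Appendix A]{IKN}. By de Jong's theorem \cite{dJ}, a single regular alteration
dominates these finitely many local constructions. We may also arrange that the preimages
of the old divisor and of the complement of $S$ lie in a strict normal crossing divisor. Now
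take the fs base change.
\end{proof}

For $t\in S^\circ$ the fibre $Y_t$ is smooth, and the cohomology of $X_t$ injects into that
of $Y_t$.

\subsection{Frobenius near the boundary}

Let $L$ be a finite extension of $\QQ_p$ with uniformizer $\varpi$ and residue field $\kappa$
of order $p^a$, and put $W=W(\kappa)$. If $V$ is a semistable representation of the Galois
group of $L$, then $\varphi^a$ acts $L$-linearly on $D_{\dR}(V)=D_{\rm st}(V)\otimes L$. We
call this operator the {\em linear Frobenius}. Its slopes are the valuations of its
eigenvalues, normalized so that $p^a$ has valuation 1. By Hodge-Tate weights we mean the
jumps of the Hodge filtration.

The next proposition is a $p$-adic nilpotent orbit theorem in the spirit of Ogus \cite{Og}.

\begin{prop}\label{prop:orbit}
Take a model as in Lemma \ref{lem:model} over the integers of a subfield of $L$, and let
$x\in\cS(L)$. Then $x$ is the centre of a closed polydisc $B$ in $\cS_L$, with coordinates
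$z_i$ such that $B^*=B\cap S^\circ$ is given by $z_1\cdots z_r\neq0$, on which the following
holds. There is a finite-dimensional $L$-vector space $M$ with an automorphism $\Phi$, a
space $\nn$ of commuting nilpotent endomorphisms $\nu$ satisfying $\nu\Phi=p^a\Phi\nu$, and
an isomorphism $H^n_{\dR}(\YY/S^\circ)|_{B^*}\cong M\otimes\OO_{B^*}$, such that:
\begin{enumerate}
\item the Gauss-Manin connection is $d+\sum_{i\leq r}\nu_i'\,dz_i/z_i$ with $\nu_i'\in\nn$;
\item algebraic sections become analytic on $B$ after multiplication by a power of
$z_1\cdots z_r$;
\item for each $t\in B^*(L)$ the representation $H^n(Y_{t,\overline{L}},\QQ_p)$ is semistable,
and its linear Frobenius is $e^{\nu}\Phi e^{-\nu}$ for some $\nu\in\nn$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $w_1,\dots,w_c$ be local equations for the components of $\partial$ through the reduction
of $x$. Let $s$ be that $\kappa$-point, with the induced log structure. The fibre $Y_s$ is
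saturated over $s$, hence of Cartier type \cite{Ts}. We use four standard facts about the log
crystalline cohomology of a proper log smooth morphism of Cartier type
(\cite[\S6]{Ka1}, \cite[(2.23), (2.24)]{HK}, \cite[\S1]{Be}). It is a perfect complex, it
commutes with derived base change, it is the de Rham cohomology of any log smooth lifting,
and the relative Frobenius induces an isomorphism on it once $p$ is inverted.

\begin{step1} The cohomology of $Y_s$ has a constant form. \end{step1}

Let $P$ be the completed divided power polynomial ring over $W$ in the $w_j$, with log
structure given by the $w_j$ and Frobenius $\varphi(w_j)=w_j^p$. Let $A$ be the affinoid
algebra over $W[1/p]$ of the polydisc $|w_j|\leq|p|$. Put
$\cH^i=H^i(R\Gamma(Y_s/P)\otimes^{\bf L}_P A)$. As $\varphi$ is flat on $A$, we have
$\varphi^*\cH^i\cong\cH^i$. So each Fitting ideal $I$ of $\cH^i$ satisfies $\varphi(I)A=I$.
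If $I$ vanishes at the origin, it vanishes there to infinite order and is zero. Otherwise
$I=A$, because the iterates of $\varphi$ shrink the polydisc to the origin. Hence all the
$\cH^i$ are locally free and commute with base change.

Let $M_0$ be the fibre of $\cH^n$ at the origin, and let $\sigma_0:M_0\to\cH^n$ be any linear
section. The maps $\varphi^i\sigma_0\varphi^{-i}$ converge, since $w_j^{p^i}$ tends to 0 faster
than any geometric progression. The limit is the unique $\varphi$-equivariant section. It
trivializes $\cH^n$ near the origin, and so everywhere by equivariance. In this
trivialization write the connection as $d+\sum\nu_j(w)\,dw_j/w_j$. Compatibility with
$\varphi$ multiplies the order of vanishing of $\nu_j(w)-\nu_j(0)$ by $p$, so the $\nu_j$ are
constant. They satisfy $\nu_j\varphi=p\varphi\nu_j$, hence are nilpotent, and they commute by
integrability. Put $M=M_0\otimes L$ and $\Phi=\varphi^a$, and let $\nn$ be the $L$-span of
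the $\nu_j$.

\begin{step2} We transport this form to $B$. \end{step2}

Take $B$ so small that it is the generic fibre of a map
$T={\rm Spf}\,\OO_L\langle z\rangle\to\cS$ which is constant modulo $p$, and that
\[
w_j=c_j z^{\mu_j}(1+pg_j),\qquad 0\neq c_j\in\varpi\OO_L,\quad g_j\in\OO_L\langle z\rangle,
\]
where $z^{\mu_j}$ is a monomial in $z_1,\dots,z_r$. Give $T$ the log structure generated by
$\varpi,z_1,\dots,z_r$, and let $T_1$ be its reduction modulo $p$. Choose a multiple $m$ of $a$
with $\varpi^{p^m}\in p\OO_L$. The $m$-th Frobenius of $T_1$, followed by the map to $\cS$,
factors through $s$. The resulting map $T_1\to s$ is lifted by
\begin{equation}\label{eq:lift}
w_j\longmapsto(c_jz^{\mu_j})^{p^m}.
\end{equation}
So the $m$-fold relative Frobenius gives a horizontal isomorphism from the pullback of
$\cH^n$ under \eqref{eq:lift} to the log de Rham cohomology of $\YY$ over $B$. This proves
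(1). It also proves (2), since log de Rham cohomology is a coherent algebraic sheaf on
$\cS_L$.

\begin{step3} We compare with the Hyodo-Kato isomorphism at $t$. \end{step3}

The point $t$ gives a proper, log smooth, vertical model of $Y_t$ over $\OO_L$ with reduction
of Cartier type. By the semistable comparison theorem for such models \cite{Ni},
$H^n(Y_{t,\overline L},\QQ_p)$ is semistable, its $D_{\rm st}$ is the Hyodo-Kato cohomology,
and $D_{\rm st}\otimes L\cong H^n_{\dR}(Y_t)$ is the Hyodo-Kato isomorphism.

Write $c_jz(t)^{\mu_j}=u_j\varpi^{v_j}$ with $u_j$ a unit, and let $[u_j]$ be the Teichm\"uller
lift of its residue. The map $w_j\mapsto[u_j]u^{v_j}$ commutes with Frobenius, where
$\varphi(u)=u^p$. It identifies the Hyodo-Kato cohomology with $M_0$, and it carries our
equivariant section to the one in \cite[(5.2)]{HK}. By definition \cite[\S5]{HK}, the
Hyodo-Kato isomorphism applies $\varphi^{-m}$, evaluates this section at $u=\varpi^{p^m}$, and
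applies the $m$-fold relative Frobenius.

Thus it uses the lift $w_j\mapsto[u_j]\varpi^{v_jp^m}$ in place of \eqref{eq:lift}. The two
lifts differ by units $\epsilon_j\in1+p\OO_L$. By Taylor's formula, the transition map between
them is $e^\nu$ with $\nu=\pm\sum\log(\epsilon_j)\nu_j$. So in our trivialization the
Hyodo-Kato isomorphism is $e^\nu\Phi^{-m/a}$, which proves (3).
\end{proof}

\subsection{Split ordinary fibres}

Let $X$ be a Calabi-Yau $n$-fold over a finite extension $K$ of $\QQ_p$. We call $X$
{\em split ordinary} if, over some finite extension of $K$, $H^n(X_{\overline K},\QQ_p)$ has a
two-dimensional crystalline subrepresentation $V$ with the following properties. Its
Hodge-Tate weights are $0$ and $n$, and the eigenvalues of its linear Frobenius are algebraic
numbers, conjugate over $\QQ$, one of which is a $p$-adic unit. We do not assume that $X$ has
good reduction.

In this situation $V$ has slopes $0$ and $n$. Since $h^{n,0}=1$, the Hodge-Tate weights of
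$H^n/V$ lie in $[1,n-1]$, and by weak admissibility so do its slopes.

\begin{thm}\label{thm:local}
In an effective family over $K$, only finitely many points of $S(K)$ have a split ordinary
fibre.
\end{thm}

\begin{proof}
By Noetherian induction we may assume that $S$ is integral and discard proper closed subsets.
So we may assume that $\Fil^nH^n_{\dR}(\XX/S)$ has a generator $\omega$. Choose a model as in
Lemma \ref{lem:model}. The map $S^\circ\to S$ is finite \'etale over a dense open set. As $K$
has finitely many extensions of each degree, all $K$-points of this open set lift to
$S^\circ(L)$ for one finite extension $L$. The Kodaira-Spencer map is injective at the lifts.
Let $\Sigma$ be the set of lifts with split ordinary fibre. Since $\cS(L)$ is compact, it is
enough to show that $\Sigma\cap B$ is finite for $B$ as in Proposition \ref{prop:orbit}.

For $t\in\Sigma\cap B$, let $E_t\subset H^n_{\dR}(X_t)\subset M$ be the sum of the parts of
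slope $0$ and $n$. This plane becomes $D_{\dR}(V)$ after a field extension. Hence, in
$H^n_{\dR}(X_t)$,
\begin{equation}\label{eq:gap}
E_t\cap\Fil^1=\Fil^n=L\,\omega(t).
\end{equation}
Let $\alpha$ and $\beta$ be the eigenvalues of the linear Frobenius on $E_t$, with $\alpha$ a
unit. They are eigenvalues of $\Phi$, so we may assume that they are the same for all $t$.
Some power $\beta^j$ is conjugate to $\alpha^j$.

\begin{step1} The plane $E_t$ is killed by $\nn$ and is independent of $t$. \end{step1}

Let $U\subset M$ be the sum of the generalized eigenspaces of $\Phi$ for $\alpha$ and $\beta$.
An element of $\nn$ sends $U$ into the generalized eigenspaces for $\alpha/p^a$ and
$\beta/p^a$. The first of these numbers has negative valuation, and the $j$-th powers of the
two are conjugate. So neither is an algebraic integer. But the eigenvalues of $\Phi$ are
Frobenius eigenvalues of $Y_t$, and these are algebraic integers by de Jong's theorem and the
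weight spectral sequence \cite{Mo}. Therefore $\nn U=0$.

It follows that $U$ is also the sum of the corresponding generalized eigenspaces of
$e^\nu\Phi e^{-\nu}$, for any $\nu\in\nn$. Hence $E_t=U\cap H^n_{\dR}(X_t)$. It also follows
that $U\otimes\OO_{B^*}$ is a horizontal subbundle with trivial connection. Its intersection
with $H^n_{\dR}(\XX/S^\circ)$ is the kernel of a horizontal map of bundles. So this
intersection is a horizontal subbundle whose formation commutes with passage to fibres. It
defines a map from the connected rigid space $B^*$ to a Grassmannian of $U$. This map has
zero derivative and is therefore constant. Thus all the $E_t$ equal one plane $E$.

\begin{step2} The points of $\Sigma\cap B$ are isolated points of an affinoid. \end{step2}

Choose $b$ so that $\omega'=(z_1\cdots z_r)^b\omega$ is analytic on $B$. Let $Z\subset B$ be the
closed analytic subspace on which the image of $\omega'$ in $M/E$ vanishes. By \eqref{eq:gap}
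it contains $\Sigma\cap B$.

Let $v$ be a tangent vector to $Z$ at $t\in\Sigma$. As $\nn E=0$, we have
$\nabla_v\omega\in E$. By Griffiths transversality $\nabla_v\omega\in\Fil^{n-1}\subset\Fil^1$.
So $\nabla_v\omega\in\Fil^n$ by \eqref{eq:gap}. This says that \eqref{eq:torelli} kills the
Kodaira-Spencer class of $v$, and hence $v=0$. Thus $t$ is an irreducible component of the
affinoid $Z$, which has only finitely many.
\end{proof}

The unit eigenvalue is essential. If an elliptic curve over $\QQ_p$ has good reduction with
trace of Frobenius zero, then its $H^1$ is induced from a character of a quadratic extension.
Its symmetric cube then has a summand with Hodge-Tate weights 0 and 3. So a family whose
$H^3$ contains the symmetric cube of a varying elliptic curve splits at all $\QQ_p$-points
of entire residue discs.

\section{Ordinary primes}

A newform $f=\sum a_iq^i$ of level $N$ is {\em ordinary} at $p$ if $p\nmid Na_p$. To apply
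Theorem \ref{thm:local} to a given form we need one such prime. For Ramanujan's $\Delta$, the
recent preprint \cite{Tau} finds a positive proportion of them by studying the denominators of
$a_i/i$. We start from the same numbers. Since we need arbitrary level, we include a proof,
without any claim of priority. The use of dilations to produce many independent power series
comes from Calegari, Dimitrov and Tang \cite{CDT1}.

\begin{prop}\label{prop:ordinary}
A newform of weight $k\geq3$ with integer coefficients is ordinary at infinitely many primes.
\end{prop}

We need a lemma first. Put $q=e^{2\pi i\tau}$ and $\theta=q\,d/dq$.

\begin{lem}\label{lem:indep}
Let $F_1,\dots,F_r$ be power series in $q$ such that the $\theta F_i$ are linearly independent
cusp forms of weight $k\geq3$ on $\Gamma_1(N)$. Then the $F_i$ are algebraically independent
over $\CC(j)$.
\end{lem}

\begin{proof}
Let $\mathcal R$ be the field generated by the modular forms on $\Gamma_1(N)$ and by $E_2$. It
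carries the derivations $\theta$, $\delta=12\,\partial/\partial E_2$ and the weight operator
$\lambda$. They satisfy $[\delta,\theta]=\lambda$, $[\lambda,\theta]=2\theta$ and
$[\lambda,\delta]=-2\delta$.

Suppose that the $F_i$ are algebraically dependent over $\mathcal R$. By the Ostrowski-Kolchin
theorem \cite{Ko}, some nontrivial $\CC$-linear combination $G$ of them lies in $\mathcal R$.
Then $\theta G$ is a nonzero cusp form, and $\lambda G-(k-2)G$ is constant. After adding a
constant to $G$, we may assume that $G$ has weight $k-2$. Since $\delta\theta G=0$, induction
gives
\[
\theta\delta^iG=-i(k-1-i)\,\delta^{i-1}G\qquad(i\geq1).
\]
So $\delta^{k-1}G$ is a constant of weight $-k$, and is zero. Hence $G'=\delta^{k-2}G$ is a
meromorphic modular form of weight $2-k$, and $\theta^{k-1}G'$ is a nonzero multiple of
$\theta G$. It follows that $G'$ has no poles in the upper half plane. By Bol's identity it has
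none at the cusps. As its weight is negative, $G'=0$, a contradiction.
\end{proof}

We also use the following zero estimate of the Chudnovskys and Osgood (\cite{CC}, \cite{Os};
see \cite[\S3.2]{CDT2}).

\begin{thm}\label{thm:zero}
Let $y_1,\dots,y_s\in\CC[[x]]$ be linearly independent over $\CC(x)$, and suppose that each
satisfies a linear differential equation over $\CC(x)$. For every $\epsilon>0$ there is a
constant $C$ such that ${\rm ord}_{x=0}\sum P_iy_i\leq(s+\epsilon)D+C$ for all polynomials $P_i$
of degree at most $D$, not all zero.
\end{thm}

\begin{proof}[Proof of Proposition \ref{prop:ordinary}]
Suppose that $p\mid a_p$ for all $p$ prime to some multiple $N'$ of the level. Since $k\geq3$,
the Hecke recursion gives $i\mid a_i$ whenever $(i,N')=1$. So
\[
F(\tau)=\sum_{(i,N')=1}\frac{a_i}{i}\,q^i\in\ZZ[[q]].
\]
Put $F_i(\tau)=F(i\tau)$ for $1\leq i\leq6$. The $\theta F_i$ are linearly independent cusp forms
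of weight $k$ on some $\Gamma_1(N)$. Each $F_i$ satisfies a linear differential equation in
$x=1/j$. Indeed $dF_i/dx$ is an algebraic function times a power of
$E_4^{1/4}={}_2F_1(\frac1{12},\frac5{12};1;1728x)$.

Fix a large integer $m$, and let $D$ be large in terms of $m$. All implied constants below
are independent of $m$ and $D$. Consider
\[
\Psi=\sum_{0\leq a<D}\ \sum_{0\leq\mu_1,\dots,\mu_6<m}
c_{a,\mu}\,\Delta^aE_4^{3(D-a)}F_1^{\mu_1}\cdots F_6^{\mu_6}\in\ZZ[[q]],
\]
where the $m^6D$ integers $c_{a,\mu}$ are not all zero. By Lemma \ref{lem:indep} and Theorem
\ref{thm:zero}, $\Psi$ is nonzero and vanishes at $q=0$ to an order $\rho\leq2m^6D$.

\begin{step1} We make $\Psi$ small near the cusp $0$. \end{step1}

Put $w=-1/\tau$ and $Q=e^{2\pi iw/N}$. Then $dF_i/dw$ is $w^{k-2}$ times a power series in $Q$
without constant term. So $F_i$ is a polynomial in $w$ of degree at most $k-2$, with coefficients
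holomorphic in $|Q|<1$. Hence
\[
\Psi=w^{12D}\sum_{0\leq b<6km}w^b\Psi_b(Q).
\]
Each $\Psi_b$ is a linear form in the $c_{a,\mu}$, whose coefficients are holomorphic functions
bounded by $e^{O(D)}$ on $|Q|\leq1/e$.

We ask that the first $mD$ Taylor coefficients of every $\Psi_b$ have absolute value at most
$e^{-m^4D}$. This is a condition on $12km^2D$ real linear forms with coefficients $e^{O(mD)}$.
By the box principle, there is a nonzero solution with
\[
\log\max|c_{a,\mu}|=O\left(\frac{m^2D\cdot m^4D}{m^6D}\right)=O(D).
\]
Cauchy's estimate for the remaining Taylor coefficients now gives
$\log|\Psi_b|\leq-m^4D+O(mD)$ for $|Q|\leq e^{-m^3}$.

Put $y=2\pi/(Nm^3)$. On the segment $\tau=\xi+iy/2$, $|\xi|\leq y/2$, we have
${\rm Im}\,w\geq1/y$ and $|w|\leq2/y$. So $|Q|\leq e^{-m^3}$ there. Also
$|q|^{-\rho}=e^{O(m^3D)}$. On this segment, therefore,
\begin{equation}\label{eq:small}
\log|q^{-\rho}\Psi|\leq-m^4D+O(m^3D).
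\end{equation}

\begin{step2} We apply Jensen's inequality. \end{step2}

The coefficients of $\Delta$, $E_4$ and the $F_i$ grow polynomially. So on the line
${\rm Im}\,\tau=m^{-6}$ these functions are at most $m^{O(1)}$, and $|q|^{-\rho}\leq e^{4\pi D}$.
By the maximum principle, $\log|q^{-\rho}\Psi|\leq O(D\log m)$ whenever
${\rm Im}\,\tau\geq m^{-6}$. This includes the line ${\rm Im}\,\tau=y/2$. The value of
$q^{-\rho}\Psi$ at $q=0$ is a nonzero integer. Hence, by \eqref{eq:small},
\[
0\leq\int_{-1/2}^{1/2}\log|q^{-\rho}\Psi|(\xi+iy/2)\,d\xi\leq O(D\log m)-\frac{2\pi}{N}\,mD.
\]
This is impossible for large $m$.
\end{proof}

\section{Proof that modular members are isolated}

\subsection{Proof of the main theorem}

\begin{thm}\label{thm:main}
Let $\XX\to S$ be a family of Calabi-Yau $n$-folds over $\QQ$, with $n\geq2$, and let $d\geq1$.
Among its members over number fields of degree at most $d$, each of the following sets falls
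into finitely many isomorphism classes over $\overline{\QQ}$:
\begin{enumerate}
\item for a given prime $p$, the members realizing some newform which is ordinary at $p$;
\item for a given $N$, the members realizing some newform of level at most $N$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:effective} we may enlarge $d$ and assume that the family is effective. Fix an
embedding of $\overline{\QQ}$ in $\overline{\QQ}_p$. All number fields of degree at most $d$ then
lie in one finite extension $K$ of $\QQ_p$.

Suppose that $X$ realizes a form $f$ which is ordinary at $p$. Then $V_{f,p}$ is crystalline at
$p$ with Hodge-Tate weights $0$ and $n$, and its Frobenius has characteristic polynomial
$T^2-a_pT\pm p^n$ \cite{Sc}. One root is a $p$-adic unit. Both roots have complex absolute value
$p^{n/2}$, so the unit root is not real. Hence the roots are conjugate over $\QQ$, and so are
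their powers. Thus $X_K$ is split ordinary, and (1) follows from Theorem \ref{thm:local}.

There are finitely many newforms of weight $n+1$ and level at most $N$. By Proposition
\ref{prop:ordinary}, each one with integer coefficients is ordinary at some prime. So (2) follows
from (1).
\end{proof}

The proof needs only an embedding of $V_{f,p}$ which is equivariant for an open subgroup of the
Galois group. So the theorem remains true if we include all twists of the forms in (1) and (2).

\begin{cor}
Let $\XX\to S$ be an effective family over $\QQ$, and let $t\in S(\QQ)$ have modular fibre. For
infinitely many primes $p$, some neighbourhood of $t$ in $S(\QQ_p)$ contains no other rational
point with modular fibre.
\end{cor}

\begin{proof}
Spread out the family and the point $t$ over an open part of ${\rm Spec}\,\ZZ$. Choose $p$ there at
which the form of $X_t$ is ordinary. Let $t'\equiv t\pmod p$ be a rational point whose fibre
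realizes a form $f'$. The two fibres have the same reduction, and so the same crystalline
Frobenius. The slopes of $H^n/V_{f',p}$ lie in $[1,n-1]$. So $V_{f',p}$ carries the eigenvalues of
slope $0$ and $n$, and $X_{t'}$ is split ordinary. By Theorem \ref{thm:local} there are finitely
many such $t'$.
\end{proof}

\subsection{The primes dividing the level}

Now let $n=3$, and let $X$ over $\QQ$ realize a form $f$ of level $N$. Let $\bb(X)$ be the product
of the primes of bad reduction of $X$. The orthogonal complement of $V_{f,l}$ has Hodge-Tate
weights in $\{1,2\}$, so $H^3=V_{f,l}\oplus V_{f,l}^\perp$. For a prime $r\nmid\bb(X)$, let $R_r$
be the resultant of the characteristic polynomials of $\Frob_r$ on the two summands. By the Weil
conjectures it is an integer independent of $l\neq r$, and
\begin{equation}\label{eq:res}
|R_r|\leq(2r^{3/2})^{2(h^3-2)}.
\end{equation}

\begin{lem}\label{lem:lattice}
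For each family of Calabi-Yau threefolds over $\QQ$ there is a constant $p_0$ with the following
property. Let $X$ be a member over $\QQ$ and let $p>p_0$. Then the lattice
$H^3(X_{\overline{\QQ}},\ZZ_p)/{\rm torsion}$ has no Galois direct summand $V$ of rank 2 which at
$p$ is semistable and not crystalline, with Hodge-Tate weights $0$ and $3$.
\end{lem}

\begin{proof}
We argue in three steps.

\begin{step1} We choose $p_0$. \end{step1}

Apply Lemma \ref{lem:model} over $\QQ$ to the strata of $S$. This gives finitely many models
$\YY\to\cS$ such that each member over $\QQ$ is dominated by a fibre $Y_t$. Both the degree of the
point $t$ and the degree of $Y_t\to X$ are bounded. We treat one model.

Its log Hodge and de Rham cohomology sheaves are locally free, the Hodge spectral sequence
degenerates, and $\cH=H^3_{\dR}(\YY/\cS)$ is the canonical extension, with nilpotent residues
\cite[\S\S6--7]{IKN}. On an open stratum of $\partial$, let $I\subset\cH$ be the sum of the images of
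the residues $\nu_j$ along the components containing that stratum. It is a subbundle, since the
$\nu_j$ are constant in suitable local analytic bases. The $\nu_j$ are morphisms of type $(-1,-1)$
for the limit mixed Hodge structure \cite{CaK}, and $\Fil^4=0$. So by strictness
\begin{equation}\label{eq:strict}
I\cap\Fil^3=0\quad\hbox{in every fibre.}
\end{equation}
On $S^\circ$ we put $I=0$.

For large $p$, the model spreads out over $\ZZ_p$ with $\cS$ smooth and $\partial$ a relative normal
crossing divisor. Local freeness and degeneration persist, $I$ remains a subbundle, and
\eqref{eq:strict} holds in characteristic $p$ as well. We also take $p$ prime to the degree of
$Y_t\to X$.

\begin{step2} For large $p$ the Hyodo-Kato isomorphism is integral. \end{step2}

Regard $t$ as a point of $\cS(\OO_L)$, where $L$ has bounded ramification index $e$ over $\QQ_p$.
Lift it to a $W[[u]]$-point, with $u\mapsto\varpi$, so that the local equations of $\partial$ become
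units times powers $u^{v_j}$. The pullback of $\cH$ is a free $W[[u]]$-module with connection
$u\,d/du+\sum_{i\geq0} A_iu^i$, where $A_0=\nu=\sum v_j\nu_j$. Its fibre $\Lambda$ at $u=0$ is the
integral Hyodo-Kato cohomology, with monodromy operator $\pm\nu$. Its fibre $H$ at $u=\varpi$ is the
log de Rham cohomology of the model of $Y_t$. Both reduce to the log de Rham cohomology
$\overline H$ of the special fibre.

For $e<p-1$, the Hyodo-Kato isomorphism is the value at $u=\varpi$ of the equivariant section. By
Step 1 of Proposition \ref{prop:orbit}, this section is the matrix $G=1+\sum_{i\geq1} G_iu^i$ which
turns the connection into $u\,d/du+\nu$. Thus
\[
(i+{\rm ad}\,\nu)\,G_i=-\sum_{b=1}^iA_bG_{i-b},\qquad G_0=1.
\]
We have $({\rm ad}\,\nu)^c=0$ for some $c$ depending only on the rank of $\cH$. So $(i!)^cG_i$ is
integral, and $G_i\varpi^i$ has $p$-adic valuation at least $i/e-ci/(p-1)$. For large $p$, therefore,
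$G(\varpi):\Lambda\otimes\OO_L\to H$ is an isomorphism which reduces to the identity of
$\overline H$.

\begin{step3} A summand $V$ contradicts \eqref{eq:strict}. \end{step3}

Such a $V$ is also a summand of the lattice of $Y_t$. \v Cesnavi\v cius and Koshikawa
\cite[Theorem 8.7]{CK} show that, for a proper semistable model with torsion-free log de Rham
cohomology, the de Rham lattice is an additive functor of the Galois lattice. Our model becomes
semistable after a field extension and a log blowup \cite{Sa2}. This changes its log de Rham
cohomology only by extension of scalars \cite[(11.3)]{Ka2}. Hence $H_V=H\cap D_{\dR}(V)$ is a direct
summand of $H$, compatibly with the Hodge filtration. As $V$ has weights $0$ and $3$, the reduction
of $H_V$ satisfies
\begin{equation}\label{eq:gap2}
\overline H_V\cap\Fil^1\subset\Fil^3.
\end{equation}

Let $\gamma\in\Lambda$ be a primitive vector on the line $\nu D_{\rm st}(V)$, with reduction
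$\overline\gamma\neq0$. Then $\overline\gamma\in I$, and $\overline\gamma\in\overline H_V$ by Step 2.
The two slopes of $V$ differ by 1 and have sum 3. So $\gamma$ has slope 1, and Frobenius kills
$\overline\gamma$.

The kernel of Frobenius on $\overline H$ is $\Fil^1$. Indeed the Cartier isomorphism
\cite[(4.12)]{Ka1} and a dimension count show that the conjugate spectral sequence degenerates along
with the Hodge spectral sequence. So Frobenius induces an injection of
$\overline H/\Fil^1=H^3(\OO)$ into $\overline H$. By \eqref{eq:gap2}, $\overline\gamma$ lies in
$I\cap\Fil^3$, which is zero.
\end{proof}

\begin{thm}\label{thm:level}
For each family of Calabi-Yau threefolds over $\QQ$ there are constants $p_0$ and $C$ with the
following property. Let $X$ be a member over $\QQ$ realizing a newform of level $N$.
\begin{enumerate}
\item Every prime $p>p_0$ which exactly divides $N$ divides $R_r$ for all primes $r\nmid\bb(X)$.
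\item If GRH holds for Dedekind zeta functions, then the product of the primes exactly dividing $N$
is at most $C(\log3\bb(X))^C$.
\end{enumerate}
\end{thm}

\begin{proof}
A newform of weight 4 with rational coefficients has trivial character. So if $p$ exactly divides
$N$, then $V_{f,p}$ is semistable and not crystalline at $p$ \cite{Sa1}. In particular $p\neq r$.
Suppose that $p\nmid R_r$. Then the projector onto $V_{f,p}$ along $V_{f,p}^\perp$ is a polynomial in
$\Frob_r$ with coefficients in $\ZZ_p$. So it splits the lattice, contrary to Lemma \ref{lem:lattice}.
This proves (1).

For (2) we need a small $r$ with $R_r\neq0$. Take $l=3$, and choose stable lattices in $V_{f,3}$ and
$V_{f,3}^\perp$. For an element $g$ of the Galois group, let $R(g)$ be the resultant of its two
characteristic polynomials. We claim that there is a $j$, depending only on $h^3$, such that
$R(g)\not\equiv0\pmod{3^j}$ for some $g$ in the decomposition group at 3.

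That group is topologically finitely generated, so its representations on $\ZZ_3$-lattices of given
rank form a compact set. If the claim failed, a limit would give a pair of representations with $R$
identically zero. Generalized Hodge-Tate weights vary continuously \cite{Sen2}. So the limits have
weights in $\{0,3\}$ and $\{1,2\}$ respectively, and their Sen operators have no common eigenvalue. But
the resultant vanishes on the Lie algebra of the image of the pair, and hence on its extension of
scalars to $\CC_3$. This extension contains the Sen operator \cite{Sen1}, which proves the claim.

The two lattices modulo $3^j$ cut out a Galois number field of bounded degree, unramified outside
$3\bb(X)$. Under GRH, every conjugacy class of its Galois group contains $\Frob_r$ for some prime
$r\nmid3\bb(X)$ with $r=O((\log3\bb(X))^2)$ \cite[Th\'eor\`eme 6]{Se}. For the class of $g$ we get
$R_r\neq0$. Now (2) follows from (1) and \eqref{eq:res}.
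\end{proof}

A zero-free half plane for Dedekind zeta functions would serve in place of GRH, with a larger $C$.
Such a half plane has been announced in \cite{Liu}. We have not checked that work, and we keep the
hypothesis explicit.

\begin{cor}
Assume GRH, and fix $A>0$. Up to isomorphism over $\overline{\QQ}$, a family of Calabi-Yau threefolds
has only finitely many modular members $X$ over $\QQ$ whose level $N$ is squarefree and satisfies
$\bb(X)\leq N^A$.
\end{cor}

\begin{proof}
Theorem \ref{thm:level} gives $N\leq C(\log 3+A\log N)^C$. So $N$ is bounded, and Theorem
\ref{thm:main} applies.
\end{proof}

Theorem \ref{thm:main} shows that, in an infinite sequence of distinct modular members of bounded
degree, any fixed prime would eventually be non-ordinary. For forms with complex multiplication,
excluding this is a class number problem. We are left with the following question.

\begin{question}
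Does every family of Calabi-Yau threefolds have only finitely many modular members over $\QQ$, up to
isomorphism over $\overline{\QQ}$? Equivalently, is the least ordinary prime of their newforms bounded
in terms of the family?
\end{question}

\end{document}
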